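\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\sh}{\mathsf h}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sX}{\mathsf X}
\newcommand{\sJ}{\mathsf J}
\newcommand{\nn}{\mathbf n}
\newcommand{\ii}{{\rm i}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\tr}{\operatorname{tr}}
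\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Heating in the XY chain]{\bf Heating to infinite temperature in the XY chain under low frequency periodic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the XY spin chain kicked periodically by a magnetic field in the $xy$ plane, a family which contains the kicked Ising chain. The forcing is not small and the driven system is not quasi-free. We prove that in the low frequency limit the infinite chain follows a non-linear kinetic equation, which satisfies an H-theorem and brings every local observable to its infinite temperature value. For the isotropic ring of $N$ spins with alternating pulse axes we also control all times: if the period is much larger than $N$ and at most polynomial in $N$, the energy density takes its infinite temperature value in every Floquet eigenstate and, on time average, along every orbit. Both results rest on the fact that a state which breaks the spin-flip symmetry cannot produce an echo.

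\medskip

\noindent
\textbf{MSC:} 82C10, 82C40, 81Q50.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper deals with the XY quantum spin chain forced by periodic pulses of a magnetic field. On a ring of $N$ sites the Hamiltonian is
\begin{equation}\label{eq:H}
\begin{gathered}
H_N(t)=H_N+\frac\theta2\,G_N\sum_{m\in\Z}\delta(t-mT)\,,\\
H_N=-\sum_{j=1}^N\big(g_x\s^x_j\s^x_{j+1}+g_y\s^y_j\s^y_{j+1}+h\s^z_j\big)\,,\qquad
G_N=\sum_{j=1}^N\nn_j\cdot\s_j\,.
\end{gathered}
\end{equation}
The $\nn_j$ are unit vectors in the $xy$ plane and $\omega=2\pi/T$ is the frequency. Each pulse rotates the $j$-th spin by the angle $\theta$ about $\nn_j$. We always assume that
\begin{equation}\label{eq:hyp}
\text{at least two of $g_x,g_y,h$ are non-zero},\qquad \theta\notin\tfrac\pi2\Z\,.
\end{equation}
The isotropic chain is $g_x=g_y$, while $g_y=0$, $\nn_j=(1,0,0)$ is an Ising chain with longitudinal kicks, a version of the kicked Ising model \cite{Pro}.

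We write $\tau_t(A)=e^{\ii tH_N}Ae^{-\ii tH_N}$ and $R(A)=e^{\ii\theta G_N/2}Ae^{-\ii\theta G_N/2}$, and we keep these symbols for the corresponding automorphisms of the infinite chain. In one period a state $\rho$ becomes $\rho\circ\cF_T$, where
\[
\cF_T:=R\circ\tau_T\,.
\]

A field along the $z$ axis is quadratic in the Jordan--Wigner fermions, and leads to a one-particle problem. In this setting Corsi and Genovese proved that the isotropic chain, weakly forced at one site, synchronises with the forcing, first at high frequencies \cite{CG1} and then at all non-resonant ones \cite{CG2}. For \eqref{eq:H} there is no one-particle description. Systems of this kind are expected to absorb energy until they reach the infinite temperature state $\tr$, and their Floquet eigenstates are expected to look like $\tr$ as well \cite{DR,LDM,KIH}. We prove a version of each prediction at low frequency.

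A state is \emph{even} if it is invariant under the rotation $\Theta$ of all spins by $\pi$ about the $z$ axis. A \emph{generalised Gibbs state} is a translation invariant quasi-free state which is stationary for $\tau_t$. For a translation invariant state $\nu$, let $s(\nu)$ be its entropy per site and $\cG(\nu)$ the generalised Gibbs state with the same quasi-particle occupation numbers; see \eqref{eq:G}. We define the \emph{kinetic map}
\[
\Phi(\rho):=\cG(\rho\circ R)\,.
\]
We call $\rho$ \emph{admissible} if it is translation invariant and mixing in space, $\rho\circ R$ is not even, and $s(\Phi(\rho))>0$. All Gibbs states of the XY chain at finite non-zero temperature are admissible, and so are many other states, pure or mixed; see Remark \ref{rmk:adm}. Limits of states are meant on each local observable.

\begin{theorem}\label{thm:1}
Consider the infinite chain, with $\nn_j$ independent of $j$. Let $\rho_0$ be admissible, set $\rho_m:=\Phi^m(\rho_0)$, and let $m_*\le\infty$ be the first $m$ such that $\rho_m=\tr$.
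\begin{itemize}
\item[i)] For every finite $m\le m_*$ one has
\[
\lim_{T\to\infty}\rho_0\circ\cF_T^m=\rho_m\,.
\]
The same holds if on the left $\rho_0$ is replaced by any translation invariant states $\rho_0^T\to\rho_0$.
\item[ii)] One has $s(\rho_{m+1})>s(\rho_m)$ for $m<m_*$, and $\rho_m\to\tr$ as $m\to\infty$.
\item[iii)] If $g_x=g_y$, then $m_*\in\{1,\infty\}$, and $m_*=\infty$ when $\rho_0$ is a generalised Gibbs state.
\end{itemize}
\end{theorem}

Thus for each local $A$ and $\varepsilon>0$ there is $m$ such that $|\rho_0(\cF_T^m(A))-\tr(A)|<\varepsilon$ at all sufficiently low frequencies. No arithmetic condition on $\omega$ is needed. Moreover translation invariant states synchronised with the forcing cannot converge, as $\omega\to0$, to an admissible state: i) would give $\rho_1=\rho_0$, against ii).

The map $\Phi$ is non-linear. For instance, on the generalised Gibbs states of the isotropic chain it acts on $z=\rho(\s_0^z)$, $e=\rho(\s_0^x\s_1^x)$ and $j=\rho(\s_0^x\s_1^y)$ by
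\begin{equation}\label{eq:rec}
z'=z\cos\theta\,,\qquad j'=j\cos\theta\,,\qquad e'=e-\tfrac12\sin^2\theta\,(e+e^2+j^2-z^2)\,.
\end{equation}

In Theorem \ref{thm:1} the frequency tends to zero before the number of periods diverges. Our second result covers infinite times, and makes no assumption on the state.

\begin{theorem}\label{thm:2}
Let $g_x=g_y$, let $N$ be even and $\nn_{j+2}=\nn_j$. Let $T=T_N$ satisfy
\begin{equation}\label{eq:TN}
T/N\to\infty\,,\qquad T\le N^{\alpha}\quad\text{for some fixed }\alpha\,.
\end{equation}
Let $Q_N$ be the magnetisation $N^{-1}\sum_j\s^z_j$ or, if $\nn_0\perp\nn_1$, the energy density $H_N/N$. Then
\begin{equation}\label{eq:thm2}
\lim_{M\to\infty}\limsup_{N\to\infty}\Big\|\frac1M\sum_{m=0}^{M-1}\cF_T^m(Q_N^2)\Big\|=0\,.
\end{equation}
In particular $\max_\psi\|Q_N\psi\|\to0$, where $\psi$ runs over all normalised Floquet eigenvectors.
\end{theorem}

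Since $\tr(Q_N)=0$, this is the eigenstate thermalisation hypothesis for $Q_N$ in its strong form, with no exceptional eigenstates. It cannot be extended to all spatial averages of local observables. Indeed for $h=0$, $\nn_0\perp\nn_1$ and $N\in4\Z$, the spin helix \cite{PZK} with directions $\nn_0,\nn_1,-\nn_0,-\nn_1,\dots$ is an exact Floquet eigenvector. We stress that neither theorem treats the infinite chain at a fixed frequency for infinite times. That problem remains open.

For general interacting chains the known theorems give upper bounds: at high frequency, heating is exponentially slow \cite{ADHH,KMS}. As far as we know, for non-random chains heating has been proved only when the Floquet operator is exactly solvable. This is the case for Clifford cellular automata \cite{GUWZ,KR,FK} and for dual-unitary circuits with special initial states \cite{BKP,PBCP}. Strong eigenstate thermalisation was recently obtained for a family of inhomogeneous Clifford circuits \cite{Tsu}. These results need no low frequency limit, but they are tied to specially chosen gates, whereas the couplings and the angle in \eqref{eq:hyp} range over an open dense set. Heating as $\omega\to0$ was also found by a scaling analysis in driven integrable chains \cite{IKMH}.

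Relaxation of a fixed clustering state under a quasi-free evolution is classical \cite{LR,GKFGE}, and iterated generalised Gibbs states were used in \cite{PRGWE} as an effective description of repeated quenches. The difficulty is that the classical results cannot be iterated. After the first period the state depends on $T$ and has correlations at distances of order $T$, which the next free evolution might bring back together. No local information seems able to exclude such an echo, as the states $\rho\circ\tau_{-T}$ show.

Our main observation is that local information does suffice if the state is not even. A Jordan--Wigner fermion then creates a domain wall, which is detected by comparing the order parameter on its two sides. This gives local operators which almost annihilate the state. They force Wick's rule on the fermions once these have spread, whatever the long range correlations are. Each free evolution restores the symmetry and the next pulse breaks it again, until the state is $\tr$. The incompatibility of order and disorder variables is an old idea \cite{KC}, made rigorous for gapped ground states in \cite{Lev}; here it is used to control the dynamics.

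Section \ref{setup} collects the notation and constructs the annihilators. In Section \ref{proofs} we derive the theorems from four propositions, which are proved in Sections \ref{sec:flight}, \ref{sec:H} and \ref{sec:rev}. An exponential sum is estimated in the Appendix.

\section{Set-up}\label{setup}

We refer to \cite{BR} for the general theory of spin systems and to \cite{LSM,Ara2} for the XY chain. Let $\cA$ be the quasi-local algebra of the infinite chain, and $A_x$ the translate of $A\in\cA$ by $x$. We call $A$ even or odd if $\Theta(A)=A$ or $\Theta(A)=-A$. For a state $\nu$ we set $\|A\|_\nu:=\nu(A^*A)^{1/2}$. A translation invariant state is mixing if $\nu(AB_x)\to\nu(A)\nu(B)$ as $|x|\to\infty$. A \emph{Pauli string} is a finite product of Pauli matrices at distinct sites.

The Majorana operators $\g_a$, $a\in\Z\times\{1,2\}$, are self-adjoint and satisfy $\{\g_a,\g_b\}=2\delta_{ab}$. Even polynomials in the $\g_a$ are identified with even local observables by the formal expressions
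\begin{equation}\label{eq:JW}
\g_{x,1}=\Big(\prod_{y<x}\s^z_y\Big)\s^x_x\,,\qquad \g_{x,2}=\Big(\prod_{y<x}\s^z_y\Big)\s^y_x\,.
\end{equation}
A state $\nu$ on $\cA$ gives a state of the fermions, denoted by the same letter, which agrees with $\nu$ on even polynomials and vanishes on odd ones. We put $\g(f):=\sum_af(a)\g_a$. Its norm is $\|f\|_{\ell^2}$ if $f$ is real, and at most $\sqrt2\|f\|_{\ell^2}$ in general.

The \emph{covariance} $\Gamma=\Gamma_\nu$ is defined by $\nu(\g_a\g_b)=\delta_{ab}+\Gamma_{ab}$. It is a self-adjoint, purely imaginary contraction. Each such $\Gamma$ is the covariance of a unique \emph{quasi-free} state $\rho_\Gamma$, that is, an even state satisfying Wick's rule
\begin{equation}\label{eq:Wick}
\rho\big(\g(f_1)\cdots\g(f_{2n})\big)=\sum_{i=2}^{2n}(-1)^i\rho\big(\g(f_1)\g(f_i)\big)\,\rho\Big(\prod_{l\ne1,i}\g(f_l)\Big)\,.
\end{equation}
For periodic matrices let $\langle\sA,\sB\rangle$ be the mean over $a$ of $\sum_b\ol{\sA_{ab}}\sB_{ab}$, and let $\|\cdot\|_2$ be the associated norm, so that $\|1\|_2=1$. If $\nu$ is periodic and $\|\Gamma_\nu\|_2=1$, then $\Gamma_\nu^2=1$. Since a Fock vacuum is determined by its covariance,
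\begin{equation}\label{eq:Fock}
\|\Gamma_\nu\|_2=1\quad\Longrightarrow\quad \nu=\rho_{\Gamma_\nu}\ \text{ on even observables}\,.
\end{equation}

One has $\tau_t(\g(f))=\g(U_tf)$, where $U_t=e^{\ii t\sh}$ is real orthogonal and $\sh$ has the symbol
\[
\sh(k)=2\ii\begin{pmatrix}0&p(k)\\-\ol{p(k)}&0\end{pmatrix}\,,\qquad p(k)=h-g_xe^{-\ii k}-g_ye^{\ii k}\,.
\]
We denote its eigenvalues by $\pm E(k)=\pm2|p(k)|$ and its eigenprojections by $\Pi_\pm(k)$. By \eqref{eq:hyp} the trigonometric polynomial $F=E^2$ is not constant. Then $4E^3E''=2FF''-F'^2$ has a non-zero leading coefficient, so $E$, $E'$ and $E''$ have finitely many zeros. For translation invariant $\nu$ we set
\begin{equation}\label{eq:G}
\cD\Gamma:=\Pi_+\Gamma\Pi_++\Pi_-\Gamma\Pi_-\,,\qquad \cG(\nu):=\rho_{\cD\Gamma_\nu}\,.
\end{equation}
The Riemann--Lebesgue lemma gives $U_T^*\Gamma U_T\to\cD\Gamma$ weakly. The generalised Gibbs states are the $\rho_\Gamma$ with $\Gamma$ translation invariant and $[\Gamma,\sh]=0$. They form a closed set.

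Let $b(x)$ be the entropy of the probability vector $(\frac{1+x}2,\frac{1-x}2)$. It is concave and $b(x)\le\sqrt{1-x^2}\,\log2$. For translation invariant $\Gamma$, Szeg\H o's theorem gives (see \cite{LR,Fan})
\begin{equation}\label{eq:ent}
s(\rho_\Gamma)=\frac12\int_{-\pi}^{\pi}\Tr b(\Gamma(k))\,\frac{dk}{2\pi}\,.
\end{equation}

\begin{lemma}\label{lem:qf}
Let $\Gamma$ be a translation invariant covariance and $\kappa:=\|\Gamma\|_2$.
\begin{itemize}
\item[i)] One has $s(\rho_\Gamma)^2\le1-\kappa$, and $s(\rho_\Gamma)=0$ only if $\kappa=1$.
\item[ii)] Let $O^{(1)},\dots,O^{(2n)}$ be odd Pauli strings supported in disjoint intervals $I_1<\dots<I_{2n}$, and let $d_i$ be the number of sites between $I_{2i-1}$ and $I_{2i}$. Then
\[
|\rho_\Gamma(O^{(1)}\cdots O^{(2n)})|\le\kappa^{d_1+\dots+d_n}\,.
\]
\item[iii)] If $s(\rho_\Gamma)>0$, then $\rho_\Gamma$ is mixing, and no other translation invariant state agrees with it on even observables.
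\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:ent} and Jensen's inequality $s(\rho_\Gamma)\le\sqrt{1-\kappa^2}\,\log2$. Since $2\log^22<1$ and $b$ vanishes only at $\pm1$, we get i).

Up to a phase, the product in ii) is a monomial $\prod_{a\in J}\g_a$. By \eqref{eq:JW}, $J$ contains both labels of every site between $I_{2i-1}$ and $I_{2i}$. The expectation is a Pfaffian, so by Hadamard's inequality its modulus is at most $\prod_{a\in J}r_a^{1/2}$, where $r_a\le1$ is the norm of the $a$-th row of $\Gamma$. Now ii) follows from $r_{x,1}r_{x,2}\le\frac12(r_{x,1}^2+r_{x,2}^2)=\kappa^2$.

Mixing follows from Wick's rule and $\Gamma_{ab}\to0$ for even observables, and from i) and ii) for odd ones. Let $\nu$ be translation invariant and equal to $\rho_\Gamma$ on even observables. If $M$ is the average of $\ell$ consecutive translates of an odd Pauli string $O$, then $\nu(O)^2\le\nu(M^2)=\rho_\Gamma(M^2)\to0$ as $\ell\to\infty$.
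\end{proof}

We now construct the annihilators. Fix a period $d\in\{1,2\}$, an integer $\ell\ge1$ and an odd, self-adjoint, local observable $O$. Among the translates $O_y$, $y\in d\Z$, consider the $\ell$ nearest to $x$ which are supported strictly to the left of $x$, and call $M_x^<$ their average. Define $M_x^>$ likewise on the right, and set
\[
K_x^\pm:=\tfrac14\big(M_x^<\pm M_x^>\big)^2\,.
\]
These are even observables of norm at most $\|O\|^2$. By \eqref{eq:JW} a Majorana operator $\g_a$ at the site $x$ anticommutes with $M_x^<$ and commutes with $M_x^>$. Hence we can define
\begin{equation}\label{eq:X}
X_a:=\g_aK_x^-=K_x^+\g_a\,,\qquad\text{so that}\qquad X_a^*=\g_aK_x^+\,.
\end{equation}
We also introduce the matrix of even local observables $\sX_{ab}:=\{X_a,\g_b\}$. It is banded, with a width which depends on $\ell$.

For a $d$-periodic state $\nu$, we denote by $\E_\nu$ the average over its components $\varphi$ which are ergodic for the translations in $d\Z$.

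\begin{lemma}\label{lem:X}
Let $\nu$ be $d$-periodic. As $\ell\to\infty$ one has $\|X_a\|_\nu\to0$ and
\[
\nu(\sX)\to\E_\nu\big[\varphi(O)^2(1+\Gamma_\varphi)\big]\quad\text{in the norm }\|\cdot\|_2\,.
\]
If $\nu$ is ergodic and $\nu(O)=1$, then also $\|X_a^*-\g_a\|_\nu\to0$.
\end{lemma}

\begin{proof}
For ergodic $\varphi$ the mean ergodic theorem gives $\|M_x^{\lessgtr}-\varphi(O)\|_\varphi\to0$. Since the two averages are bounded, $\|K_x^-\|_\varphi\to0$ and $\|K_x^+-\varphi(O)^2\|_\varphi\to0$. By \eqref{eq:X} we have $\|X_a\|_\varphi=\|K_x^-\|_\varphi$, $\|X_a^*-\g_a\|_\varphi=\|K_x^+-1\|_\varphi$ and
\[
\sum_b\varphi(\sX_{ab})f(b)=\varphi\big(K_x^+\g_a\g(f)\big)+\varphi\big(\g(f)\g_aK_x^-\big)\,.
\]
The right hand side tends to $\varphi(O)^2\varphi(\g_a\g(f))$ uniformly in $\|f\|_{\ell^2}\le1$, so each row converges in $\ell^2$. We conclude by dominated convergence.
\end{proof}

\section{Proof of the Theorems}\label{proofs}

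The first proposition excludes echoes. It is proved in Section \ref{sec:flight}.

\begin{prop}\label{prop:flight}
Let $\nu_T$ be translation invariant states converging to $\nu$ as $T\to\infty$. If $\nu$ is mixing and not even, then $\nu_T\circ\tau_T\to\cG(\nu)$ on even observables.
\end{prop}

The next two are an H-theorem and the classification of the states which produce no entropy. They are proved in Section \ref{sec:H}.

\begin{prop}\label{prop:H}
If $\nu$ is translation invariant and $O$ is an odd Pauli string supported in $r$ consecutive sites, then
\[
s(\cG(\nu))\ge s(\nu)+\frac{s(\nu)^2}{4(r+1)}\,\nu(O)^2\,.
\]
\end{prop}

\begin{prop}\label{prop:rig}
Let $\nn_j$ be independent of $j$. If $\rho$ is a generalised Gibbs state and $\rho\circ R$ is even, then $\rho=\tr$.
\end{prop}

\begin{rmk}\label{rmk:adm}
The pulse acts site by site, so it preserves the entropy and the mixing property. Hence by Lemma \ref{lem:qf} and Propositions \ref{prop:H} and \ref{prop:rig}, every generalised Gibbs state $\rho\ne\tr$ with $s(\rho)>0$ is admissible.

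More generally, let $\rho$ be mixing and let $\nu=\rho\circ R$ be not even. If $s(\rho)>0$, then $\rho$ is admissible; recall that Gibbs states of translation invariant finite range interactions are mixing \cite{Ara1} and have positive entropy. The state $\rho$ is also admissible if $\nu$ is not stationary for $\tau_t$. Indeed $s(\cG(\nu))=0$ gives $\|\cD\Gamma_\nu\|_2=1$, so $\Gamma_\nu=\cD\Gamma_\nu$, and by \eqref{eq:Fock} $\nu$ is stationary on even observables. For odd $O$ the function $\nu(\tau_t(O))^2=\lim_x\nu(\tau_t(OO_x))$ is then constant, and by continuity so is $\nu(\tau_t(O))$.
\end{rmk}

We prove Theorem \ref{thm:1} in three steps.

\begin{proof}[Step 1: the kinetic equation]
By Proposition \ref{prop:H}, $s(\rho_m)\ge s(\rho_1)>0$ for $m\ge1$. Thus $\rho_m$ is admissible for all $m<m_*$, by Remark \ref{rmk:adm}. Suppose that $\rho_0^T\circ\cF_T^m\to\rho_m$ for some $m<m_*$. Proposition \ref{prop:flight} applies to $\nu_T=\rho_0^T\circ\cF_T^m\circ R$. So every limit point of $\rho_0^T\circ\cF_T^{m+1}$ agrees with $\rho_{m+1}$ on even observables, and it equals $\rho_{m+1}$ by Lemma \ref{lem:qf} iii). This proves i) by induction.
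\end{proof}

\begin{proof}[Step 2: approach to infinite temperature]
Let $m<m_*$. Some odd Pauli string has non-zero expectation in $\rho_m\circ R$, so $s(\rho_{m+1})>s(\rho_m)$ follows from Proposition \ref{prop:H} if $s(\rho_m)>0$, and from admissibility otherwise. Since $s\le\log2$, the same proposition gives
\[
\sum_{m\ge1}\rho_m(R(O))^2\le\frac{4(r+1)\log2}{s(\rho_1)^2}
\]
for every odd Pauli string $O$. Therefore any limit point $\rho$ of $(\rho_m)$ is a generalised Gibbs state with $\rho\circ R$ even. By Proposition \ref{prop:rig} it is $\tr$, and ii) follows.
\end{proof}

\begin{proof}[Step 3: the isotropic chain]
For iii) it suffices to show that a generalised Gibbs state $\rho$ with $\Phi(\rho)=\tr$ equals $\tr$. When $g_x=g_y$ the map $\cD$ is the average over rotations about the $z$ axis, and we may take $\nn_j=(1,0,0)$. Up to phases, the Majorana bilinears joining the sites $0$ and $r\ge1$ are
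\[
W_r^{uv}=\s_0^u\s_1^z\cdots\s_{r-1}^z\s_r^v\,,\qquad u,v\in\{x,y\}\,.
\]
So $\rho$ is determined by $z=\rho(\s^z_0)$ and by
\[
e_r=\rho(W_r^{xx})=\rho(W_r^{yy})\,,\qquad j_r=\rho(W_r^{xy})=-\rho(W_r^{yx})\,,
\]
while $\cG$ preserves the expectations of $\s_0^z$, $W_r^{xx}+W_r^{yy}$ and $W_r^{xy}-W_r^{yx}$. Wick's rule gives $\rho(\s_0^z\s_1^z)=z^2-e_1^2-j_1^2$, which yields \eqref{eq:rec}. If $\Phi(\rho)=\tr$, then \eqref{eq:rec} and $|e_1|\le1$ force $z=j_1=e_1=0$.

Suppose that $r\ge2$ is the least index with $(e_r,j_r)\ne(0,0)$. The only Pauli strings in $[0,r]$ which can have non-zero expectation are $1$, $\s_0^z\s_r^z$ and the $W_r^{uv}$. On the other hand $R(W_r^{uv})$ is a combination of Pauli strings which are non-trivial at all sites of $[0,r]$. Hence $\Phi$ multiplies $e_r$ by $\frac12(1+\cos^2\theta)\cos^{r-1}\theta$ and $j_r$ by $\cos^r\theta$. This contradicts $\Phi(\rho)=\tr$.
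\end{proof}

We turn to Theorem \ref{thm:2}. For a local observable $A$ we write
\[
\ol A:=\frac2N\sum_{x\in\Z_N,\ x\text{ even}}A_x\,.
\]
The following result, proved in Section \ref{sec:rev}, says that no state of the ring breaks the symmetry both at time $0$ and at time $T$.

\begin{prop}\label{prop:rev}
Let $g_x=g_y$, let $N\to\infty$ through even integers, and assume \eqref{eq:TN}. Then for all odd local observables $O,O'$ one has
\[
\big\|\,\ol O\,\tau_T(\ol{O'})\big\|\to0\,.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:2}]
In both cases $Q=Q_N$ is a sum of even terms, each of which anticommutes with exactly one $\nn_j\cdot\s_j$ and commutes with the others. For the energy this is seen by writing the exchange term in the basis $\nn_0,\nn_1$. Setting $P:=\frac\ii2[G_N,Q]$ we obtain
\begin{equation}\label{eq:rot}
R(Q)=Q\cos\theta+P\sin\theta\,,\qquad R(P)=P\cos\theta-Q\sin\theta\,,\qquad\tau_T(Q)=Q\,.
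\end{equation}
Moreover $P=\ol O$ for an odd local $O$, and $\|[Q,P]\|\to0$.

Suppose that \eqref{eq:thm2} fails. Taking time averages we find, along a sequence $N\to\infty$, states $\rho_N$ with $\|\rho_N\circ\cF_T-\rho_N\|\to0$ and $\inf_N\rho_N(Q^2)>0$. Along a subsequence, $(Q,P)$ has a limiting joint law $\mu$ in $\rho_N$, with compact support in $\R^2$. Its limiting law $\mu'$ in $\rho_N\circ R$ is the image of $\mu$ under the rotation \eqref{eq:rot}. Its limiting law in $\rho_N\circ R\circ\tau_T$ is again $\mu$. In particular $\mu$ and $\mu'$ have the same first marginal $\lambda$.

Let $u\ge0$ and $0\le v\le1$ be continuous functions, with $v=0$ near the origin. For $0\le A,B\le1$ one has $\|A+B\|\le1+\|A^{1/2}B^{1/2}\|$, so Proposition \ref{prop:rev} gives $v(P)+v(\tau_T(P))\le1+o(1)$. We multiply this on both sides by $u(Q)^{1/2}$ and evaluate it in $\rho_N\circ R$, to get $\mu'(u\otimes v)\le\mu(u\otimes(1-v))$. Letting $v$ increase to the indicator of $\R\setminus\{0\}$, we find for all Borel sets $I$
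\[
\lambda_1(I):=\mu'\big(I\times(\R\setminus\{0\})\big)\le\mu\big(I\times\{0\}\big)=:\lambda_0(I)\,.
\]

Put $c=\cos\theta$, so that $0<|c|<1$. The rotation sends $(\xi,0)$ to $(c\xi,-\xi\sin\theta)$. Hence if $0\notin I$,
\[
\lambda_0(I)\le\lambda_1(cI)\le\lambda_0(cI)\,.
\]
For bounded $I\not\ni0$ we deduce $\lambda_0(I)\le\lambda_0(c^nI)\to0$. So $\lambda_0$ and $\lambda_1$ are concentrated at the origin. The inverse rotation sends $(\xi,0)$ to $(c\xi,\xi\sin\theta)$, and therefore
\[
\lambda(I)=\mu'\big(I\times\{0\}\big)\le\lambda(cI)\qquad\text{if }0\notin I\,.
\]
Thus $\lambda$ too is concentrated at the origin, which contradicts $\inf_N\rho_N(Q^2)>0$. The statement on eigenvectors follows by evaluating \eqref{eq:thm2} in them.
\end{proof}

\section{Proof of Proposition \ref{prop:flight}}\label{sec:flight}

By density it is enough to consider products $\g(u_1)\cdots\g(u_{2n})$, where the $u_i$ are real unit vectors whose Fourier transforms are smooth and vanish near the zeros of $E$ and $E''$. Set $f_i:=U_Tu_i$. By stationary phase, and by an integration by parts outside the light cone, for $T\ge1$ we have
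\begin{equation}\label{eq:disp}
\|\hat f_i\|_\infty\le C\,,\qquad|f_i(x,\cdot)|\le CT^{-1/2}(1+|x|/T)^{-1}\,.
\end{equation}
In this section $C$ depends on the $u_i$ but not on $T$ or $\ell$, while $C_\ell$ may also depend on $\ell$.

Since $\nu$ is not even, there is an odd self-adjoint local $O$ with $\nu(O)=1$. Define $X_a$ by \eqref{eq:X} with $d=1$, and put $X(f):=\sum_af(a)X_a$. For a translation invariant state $\rho$ let
\[
\delta_\ell(\rho):=\max_a\big(\|X_a\|_\rho+\|X_a^*-\g_a\|_\rho\big)\,.
\]
This depends on finitely many local expectations, so $\delta_\ell(\nu_T)\to\delta_\ell(\nu)$ as $T\to\infty$. By Lemma \ref{lem:X}, $\delta_\ell(\nu)\to0$ as $\ell\to\infty$.

\begin{lemma}\label{lem:ibp}
For every translation invariant $\rho$ and every odd element $Y$ of the fermion algebra,
\[
\big|\rho(\g(f_1)Y)-\rho(\{X(f_1),Y\})\big|\le C\delta_\ell(\rho)\|Y\|\,.
\]
\end{lemma}

\begin{proof}
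Translations are unitary in the GNS representation of $\rho$, so the spectral theorem gives $\|\sum_xw(x)A_x\|_\rho\le\|\hat w\|_\infty\|A\|_\rho$. By \eqref{eq:disp},
\[
\|X(f_1)\|_\rho+\|X(f_1)^*-\g(f_1)\|_\rho\le C\delta_\ell(\rho)\,.
\]
The difference to be estimated is $\rho((\g(f_1)-X(f_1))Y)-\rho(YX(f_1))$, and the Cauchy--Schwarz inequality applies to both terms.
\end{proof}

Next we show that $B^{(i)}:=\{X(f_1),\g(f_i)\}$ behaves like the number $c_i:=\cG(\nu)(\g(u_1)\g(u_i))$.

\begin{lemma}\label{lem:lln}
For fixed $\ell$ and all $i,l$ one has $\|[B^{(i)},\g(f_l)]\|\to0$ as $T\to\infty$, and
\[
\limsup_{T\to\infty}\|B^{(i)}-c_i\|_{\nu_T}\le C\delta_\ell(\nu)\,.
\]
\end{lemma}

\begin{proof}
We have $B^{(i)}=\sum_{a,b}f_1(a)f_i(b)\sX_{ab}$. This is a sum of at most $C_\ell$ terms of the form $\sum_xw(x)A_x$, where $A$ is even, local and independent of $T$, and
\[
|w(x)|\le C_\ell T^{-1}(1+|x|/T)^{-2}\,.
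\]
The first claim follows from $\sum_x|w(x)|\le C_\ell$ and $\|[A_x,\g(f_l)]\|\le C_\ell T^{-1/2}$.

Let $\tilde A=A-\nu(A)$, and divide $\Z$ into blocks of length $L\le T$. The maxima of $|w|$ over the blocks add up to at most $C_\ell/L$. By the triangle inequality and translation invariance,
\[
\Big\|\sum_xw(x)\tilde A_x\Big\|_{\nu_T}\le\frac{C_\ell}L\Big(\sum_{x,y=1}^L|\nu_T(\tilde A_x^*\tilde A_y)|\Big)^{1/2}\,.
\]
We let $T\to\infty$ and then $L\to\infty$. Since $\nu$ is mixing, we obtain $\|B^{(i)}-\nu(B^{(i)})\|_{\nu_T}\to0$. By Lemma \ref{lem:ibp} with $\rho=\nu$, the number $\nu(B^{(i)})$ is within $C\delta_\ell(\nu)$ of $\nu(\g(f_1)\g(f_i))$. The latter tends to $c_i$, because $U_T^*\Gamma_\nu U_T\to\cD\Gamma_\nu$ weakly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flight}]
For $Y=\g(f_2)\cdots\g(f_{2n})$ we have
\[
\{X(f_1),Y\}=\sum_{i=2}^{2n}(-1)^i\g(f_2)\cdots\g(f_{i-1})\,B^{(i)}\,\g(f_{i+1})\cdots\g(f_{2n})\,.
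\]
By Lemma \ref{lem:lln} we can move $B^{(i)}$ to the right and then replace it by $c_i$. Together with Lemma \ref{lem:ibp} this gives
\[
\limsup_{T\to\infty}\Big|\nu_T\big(\g(f_1)\cdots\g(f_{2n})\big)-\sum_{i=2}^{2n}(-1)^ic_i\,\nu_T\Big(\prod_{l\ne1,i}\g(f_l)\Big)\Big|\le C\delta_\ell(\nu)\,.
\]
The left hand side does not depend on $\ell$, so it is zero. Comparing with \eqref{eq:Wick}, we conclude by induction on $n$.
\end{proof}

\section{Proof of Propositions \ref{prop:H} and \ref{prop:rig}}\label{sec:H}

Quasi-free states maximise the entropy at given covariance \cite{LR}; uniqueness of the maximiser is studied in \cite{JPS}. We need a quantitative bound which is uniform over all measurable symbols, but only for odd observables.

\begin{proof}[Proof of Proposition \ref{prop:H}]
We may assume $s(\nu)>0$. Let $\rho:=\rho_{\Gamma_\nu}$. By \eqref{eq:ent} and the concavity of $b$ we have $s(\cG(\nu))\ge s(\rho)$. On an interval $\Lambda$, the state $\rho$ is a product over suitable fermionic modes, which have the same occupation numbers in $\nu$. Hence the relative entropy of the restrictions is
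\begin{equation}\label{eq:rel}
S(\nu_\Lambda|\rho_\Lambda)=S(\rho_\Lambda)-S(\nu_\Lambda)\,.
\end{equation}
In particular $s(\rho)\ge s(\nu)$, so by Lemma \ref{lem:qf} i) the number $\kappa=\|\Gamma_\nu\|_2$ satisfies $1-\kappa\ge s(\nu)^2$.

Let $A:=\sum_{i=1}^nO_{i(r+1)}$, which is supported in an interval $\Lambda$ of length $n(r+1)$. For real $t$ we expand
\[
e^{tA}=(\cosh t)^n\prod_{i=1}^n\big(1+O_{i(r+1)}\tanh t\big)\,.
\]
Products of an odd number of factors $O_{i(r+1)}$ have zero expectation in $\rho$. By Lemma \ref{lem:qf} ii), the product with indices $i_1<\dots<i_{2l}$ has expectation at most $\prod_{j=1}^l\kappa^{i_{2j}-i_{2j-1}}$ in modulus. Summing over the gaps $i_{2j}-i_{2j-1}$ and then over the sets $\{i_1,i_3,\dots\}$, we get
\[
\rho(e^{tA})\le(\cosh t)^n\Big(1+\frac{t^2\kappa}{1-\kappa}\Big)^n\le\exp\Big(\frac{nt^2}{1-\kappa}\Big)\,.
\]
The entropy inequality $S(\nu_\Lambda|\rho_\Lambda)\ge t\nu(A)-\log\rho(e^{tA})$, with $t=\frac12(1-\kappa)\nu(O)$, yields
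\[
S(\nu_\Lambda|\rho_\Lambda)\ge\tfrac14n(1-\kappa)\nu(O)^2\,.
\]
We insert this in \eqref{eq:rel}, divide by $n(r+1)$ and let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rig}]
Since the axis lies in the $xy$ plane, $\Theta R\Theta=R^{-1}$. Both $\rho$ and $\rho\circ R$ are even, so $\rho\circ R=\rho\circ R^{-1}$, that is,
\begin{equation}\label{eq:R2}
\rho\circ R^2=\rho\,.
\end{equation}
A rotation about the $z$ axis acts on all pairs $(\g_{j,1},\g_{j,2})$ by the same rotation matrix. It preserves quasi-freeness, and it leaves $\sh(k)$ a traceless Hermitian trigonometric polynomial of degree one with eigenvalues $\pm E(k)$. We use nothing else about $\sh$, so we may take $\nn_j=(1,0,0)$.

We assign $\g_{j,2}$ and $\g_{j+1,1}$ to the bond $j$, and we set
\[
D_j:=\s^x_j\s^x_{j+1}=-\ii\g_{j,2}\g_{j+1,1}\,,\qquad t:=\rho(D_j)\,.
\]
We claim that $\Gamma=\Gamma_\rho$ vanishes between different bonds. Otherwise let $r\ge1$ be minimal such that $\rho(W)\ne0$ for some $W=\g_a\g_b$, with $a$ in the bond $0$ and $b$ in the bond $r$. The rows of $\Gamma$ have norm at most one, so $|t|<1$.

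By \eqref{eq:JW}, $W$ anticommutes with $\s^x_1,\dots,\s^x_r$ and commutes with all other $\s_j^x$. Hence $R^{\pm2}(W)=e^{\pm2\ii\theta\Sigma}W$, where $\Sigma=\s^x_1+\dots+\s^x_r$. Let $\Pi=\prod_{j=1}^{r-1}\frac12(1+\epsilon_jD_j)$, with $\epsilon_j=\pm1$. This projection is invariant under $R$, and on its range $|\Sigma|$ equals a constant $n$. So \eqref{eq:R2} gives
\[
\rho(\Pi W)=\tfrac12\,\rho\big((R^2+R^{-2})(\Pi W)\big)=\cos(2n\theta)\,\rho(\Pi W)\,.
\]
On the other hand, by Wick's rule and the minimality of $r$,
\[
\rho(\Pi W)=\rho(W)\prod_{j=1}^{r-1}\frac{1+\epsilon_jt}2\ne0\,.
\]
Thus $n\theta\in\pi\Z$. The value $n=r$ always occurs, and for $r\ge2$ so does $n=r-2$. In either case $\theta\in\frac\pi2\Z$, against \eqref{eq:hyp}. The claim is proved.

It follows that $\Gamma=t\sJ$, where $\sJ(k)$ is Hermitian and off-diagonal, with entries which are unimodular multiples of $e^{\pm\ii k}$. Suppose $t\ne0$. Then the traceless matrices $\sh(k)$ and $\sJ(k)$ commute, so $\sh=w\sJ$ with the real trigonometric polynomial $w=\frac12\Tr(\sh\sJ)$. The degree of $w\sJ$ exceeds that of $w$ by one. Hence $w$ is constant, and so is $E=|w|$, against \eqref{eq:hyp}. Therefore $\Gamma=0$ and $\rho=\tr$.
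\end{proof}

\section{Proof of Proposition \ref{prop:rev}}\label{sec:rev}

Put $g=g_x=g_y$. The field term commutes with the rest of $H_N$, and it only moves $O'$ within a bounded subset of a finite dimensional space of odd observables. So we may assume $h=0$, and also that $O,O'$ are self-adjoint. Then $\sh(k)v_\pm=\pm4g\cos k\,v_\pm$, where $v_\pm=(1,\pm\ii)/\sqrt2$.

On each eigenspace of $\prod_j\s^z_j$, the even local observables of the ring and $H_N$ coincide with the corresponding fermionic polynomials, for one of the boundary conditions $\g_{x+N,\cdot}=\pm\g_{x,\cdot}$. Norm bounds for even observables can therefore be proved for the fermions, with each boundary condition in turn. We fix one of them and write $U=U_T$, a real orthogonal $2N\times2N$ matrix.

Let $\varsigma$ be the \emph{screw} automorphism, namely the translation by one site followed by the rotation by $\pi/2$ about the $z$ axis. It acts on the $\g_a$ by a signed permutation, and so on matrices by conjugation. Let $\cP$ be the orthogonal projection on the matrices invariant under $\varsigma$, on the ring or among the $2$-periodic matrices on $\Z$. It is obtained by averaging over the even translations and then over $\{1,\varsigma\}$. The staggered conserved quantities in its range are of the type studied in \cite{Fag}.

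\begin{lemma}\label{lem:two}
Assume \eqref{eq:TN}. Then $\max_{a,b}|U_{ab}|\to0$. Moreover, uniformly over the matrices $\sA,\sB$ on the ring with a fixed band width $r$,
\begin{equation}\label{eq:two}
\langle\sA,U\sB U^*\rangle=\langle\cP\sA,\cP\sB\rangle+o(1)\|\sA\|_2\|\sB\|_2\,.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:vdc} with $z=4|g|T$. Let $\mathsf S$ be the shift. An orthogonal basis of the banded matrices is given by
\[
v_\epsilon v_{\epsilon'}^*\otimes e^{\ii qx}\mathsf S^n\,,\qquad\epsilon,\epsilon'=\pm\,,\quad q\in\tfrac{2\pi}N\Z_N\,,\quad|n|\le r\,.
\]
Conjugation by $U$ preserves $(\epsilon,\epsilon',q)$. Its compression to the banded matrices thus has blocks of size $2r+1$, with entries
\[
\frac1N\sum_ke^{\ii(n-n')k}\,e^{4\ii gT(\epsilon\cos(k+q)-\epsilon'\cos k)}\,,
\]
where $k$ runs over the $N$ allowed momenta. The last exponent is $\ii z\cos(k+\phi)$, with $z=8|g|T|\sin\frac q2|$ if $\epsilon=\epsilon'$ and $z=8|g|T|\cos\frac q2|$ otherwise.

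We have $z=0$ exactly when $\epsilon\epsilon'e^{\ii q}=1$, which is the condition for invariance under $\varsigma$. Such a block is the identity. Since $N$ is even, in all other blocks $16|g|T/N\le z\le8|g|T$, and they tend to zero uniformly by Lemma \ref{lem:vdc}.
\end{proof}

Since \eqref{eq:two} is an operator norm estimate, it remains true when the entries of $\sA$ and $\sB$ are vectors of any Hilbert space.

\begin{proof}[Step 1: reduction to states of the infinite chain]
Let $M_\ell$ and $M'_\ell$ be the averages of $\ell$ consecutive even translates of $O$ and $O'$. By convexity $(\ol O)^2\le\ol{M_\ell^2}$, and likewise for $O'$. Hence
\begin{equation}\label{eq:red}
\big\|\ol O\,\tau_T(\ol{O'})\big\|^2\le\big\|\big(\ol{M_\ell^2}\big)^{1/2}\,\tau_T\big(\ol{M_\ell'^2}\big)\big(\ol{M_\ell^2}\big)^{1/2}\big\|\le\big\|\ol{M_\ell^2}\,\tau_T\big(\ol{M_\ell'^2}\big)\big\|\,.
\end{equation}
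The right hand side contains only even observables, and we estimate it for the fermions.

Consider the $C^*$-algebra of bounded sequences of operators, indexed by $N$, modulo the sequences which tend to zero. Let $\cC$ be the subalgebra generated by all $\ol A$ and $\tau_T(\ol A)$, with $A$ even and local. We have
\[
\|[\ol A,\g(f)]\|\le C_AN^{-1}\|f\|_{\ell^1}\le C_A'N^{-1/2}\|f\|_{\ell^2}\,,
\]
and each generator is a combination, with bounded total weight, of products of boundedly many $\g(f)$ with $\|f\|_{\ell^2}=1$. So $\cC$ is commutative.

A character $\chi$ of $\cC$ defines two even $2$-periodic states on $\cA$, by $\nu(A)=\chi(\ol A)$ and $\nu'(A)=\chi(\tau_T(\ol A))$. The upper limit in $N$ of the right hand side of \eqref{eq:red} is $\max_\chi\nu(M_\ell^2)\nu'(M_\ell'^2)$. Along $\ell=2^n$, these continuous functions of $\chi$ decrease to
\begin{equation}\label{eq:goal}
\E_\nu[\varphi(O)^2]\;\E_{\nu'}[\varphi'(O')^2]\,.
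\end{equation}
By Dini's theorem it is enough to prove that \eqref{eq:goal} vanishes for every $\chi$.
\end{proof}

\begin{proof}[Step 2: an identity relating the two states]
Let $X_a$ and $X'_a$ be given by \eqref{eq:X} for $O$ and $O'$, with $d=2$. Set $Y_c:=\tau_T(X_c')$ and
\[
Z:=\frac1N\sum_{a,c}U_{ac}\{X_a,Y_c\}\,,\qquad V:=\frac1N\sum_a\big(X_a^*X_a+Y_a^*Y_a\big)\in\cC\,.
\]
We evaluate $Z$ in two ways. For a unit vector $\psi$,
\[
\langle\psi,Z\psi\rangle=\frac1N\sum_{a,c}U_{ac}\big(\langle X_a^*\psi,Y_c\psi\rangle+\langle Y_c^*\psi,X_a\psi\rangle\big)\,.
\]
Since $U$ is orthogonal, this is at most $C\langle\psi,V\psi\rangle^{1/2}$ in modulus, with $C$ independent of $\ell$ and $N$. Thus
\begin{equation}\label{eq:small}
\operatorname{Re}Z\le C(\varepsilon+\varepsilon^{-1}V)\qquad\text{for all }\varepsilon>0\,.
\end{equation}

Next we expand $X_a$ and $Y_c$ in monomials, at fixed $\ell$, and use $\{\g_b,\tau_T(\g_{b'})\}=2U_{bb'}$. The anticommutator of two odd monomials is a sum of terms in which one pair of factors is contracted. Reordering the remaining factors costs a further entry of $U$. This gives
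\[
\Big\|\{X_a,Y_c\}-\frac12\sum_{b,b'}U_{bb'}\,\sX_{ab}\,\tau_T(\sX'_{cb'})\Big\|\le C_\ell\,\big(\max|U_{\cdot\,\cdot}|\big)\sum_{b\sim a,\ b'\sim c}|U_{bb'}|\,,
\]
where $b\sim a$ means that $b$ is within distance $C_\ell$ of $a$. By the Cauchy--Schwarz inequality $\sum_{a,c}\sum_{b\sim a,\,b'\sim c}|U_{ac}U_{bb'}|\le C_\ell N$. Hence by Lemma \ref{lem:two}, in operator norm,
\[
Z=\frac1{2N}\sum_{a,b}\sX_{ab}\,\big(U\tau_T(\sX')U^*\big)_{ab}+o(1)=\frac1{2N}\sum_{a,b}(\cP\sX)_{ab}\,\tau_T\big((\cP\sX')_{ab}\big)+o(1)\,.
\]
In the second equality we applied \eqref{eq:two} to the entries $(\sX_{ab})^*\psi'$ and $\tau_T(\sX'_{ab})\psi$, for arbitrary unit vectors $\psi,\psi'$.

The matrices $\cP\sX$ and $\cP\sX'$ are banded and $2$-periodic, and their entries are averages $\ol A$ of even observables. So $Z\in\cC$, and $\chi(Z)$ is the mean over $a$ of $\sum_b(\cP\nu(\sX))_{ab}(\cP\nu'(\sX'))_{ab}$. Covariances are purely imaginary with zero diagonal, so Lemma \ref{lem:X} yields
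\begin{equation}\label{eq:id}
\lim_{\ell\to\infty}\chi(Z)=\E_\nu\E_{\nu'}\Big[\varphi(O)^2\varphi'(O')^2\big(1-\langle\cP\Gamma_\varphi,\cP\Gamma_{\varphi'}\rangle\big)\Big]\,.
\end{equation}
The last factor is at least $1-\|\cP\Gamma_\varphi\|_2\ge0$. Lemma \ref{lem:X} also gives $\chi(V)\to0$. By \eqref{eq:small}, the right hand side of \eqref{eq:id} is therefore zero.
\end{proof}

\begin{proof}[Step 3: conclusion]
Suppose that \eqref{eq:goal} is positive. By Step 2 there is a state $\varphi$, ergodic for the even translations, with $\varphi(O)\ne0$ and $\|\cP\Gamma_\varphi\|_2=1$. Then $\Gamma_\varphi=\cP\Gamma_\varphi$, and by \eqref{eq:Fock} the states $\varphi$ and $\varphi\circ\varsigma$ agree on even observables. In other words
\[
\varphi+\varphi\circ\Theta=\varphi\circ\varsigma+\varphi\circ\varsigma\circ\Theta\,.
\]
All four states are ergodic, so the uniqueness of the ergodic decomposition gives $\varphi\circ\varsigma\in\{\varphi,\varphi\circ\Theta\}$. In both cases $\varphi\circ\varsigma^2=\varphi$. But $\varsigma^2$ is $\Theta$ composed with the translation by two sites. Hence $\varphi$ is even, which contradicts $\varphi(O)\ne0$. Proposition \ref{prop:rev} is proved.
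\end{proof}

\appendix
\section{An exponential sum}

We use van der Corput's derivative test \cite[Theorems 5.9, 5.11 and 5.13]{Tit}. Let $n\ge2$, $K=2^{n-1}$ and $\beta=1/(2K-2)$. If $f$ is real and smooth, and $0<\lambda\le|f^{(n)}|\le\lambda/\eta$ on an interval $I$ of length $L\ge1$, then
\begin{equation}\label{eq:vdc}
\Big|\sum_{j\in I}e^{\ii f(j)}\Big|\le C_{n,\eta}\big(L\lambda^\beta+L^{1-2/K}\lambda^{-\beta}\big)\,.
\end{equation}

\begin{lemma}\label{lem:vdc}
Let $N\to\infty$ and $z\to\infty$, with $z$ bounded by a fixed power of $N$. Then, uniformly in $\phi,\xi\in\R$,
\[
\frac1N\sum_{j=1}^Ne^{\ii\xi j+\ii z\cos(2\pi j/N+\phi)}\to0\,.
\]
\end{lemma}

\begin{proof}
Fix a small $\eta>0$, and discard the $O(\eta N)+O(1)$ values of $j$ for which the sine or the cosine of $2\pi j/N+\phi$ is less than $\eta$ in modulus. At most five intervals are left. On each of them, for any $n\ge2$, \eqref{eq:vdc} holds with $\lambda=\eta z(2\pi/N)^n$. Since $2/K\ge2\beta$, their contribution to the average is at most
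\[
C_{n,\eta}\big(\lambda^\beta+(N^2\lambda)^{-\beta}\big)\,.
\]
We take the least $n\ge2$ such that $z\le N^{n-1/2}$. Then $n$ is bounded and $\lambda=O(N^{-1/2})$. Moreover $N^2\lambda\ge\eta z$ if $n=2$, and $N^2\lambda\ge\eta N^{1/2}$ if $n>2$. So this contribution tends to zero, and it remains to let $\eta\to0$.
\end{proof}

\end{document}
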